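# Quantum exponential volumes and a closed unfolding formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Sun proved that moduli spaces of hyperbolic surfaces with boundary cusps have finite exponential volume, and gave an unfolding formula for these volumes. We show that their volumes are the limit $q\to1$ of an exactly solvable problem: counting mapping class group orbits of filling multicurves, with weight $q$ per self-intersection. We prove that this quantum exponential volume is finite for all $0\le q<1$, and we evaluate it in every genus. We also prove a new unfolding formula, valid both for $q<1$ and for the original volumes. It has no recursion kernel and cuts along arcs only.

## 1. Introduction

### 1.1. Setting and known results

A *decorated surface* $S$ is a compact connected oriented surface of genus $g$ with $m$ boundary circles. Of these, the *crowns* $C_1,\dots,C_r$ carry marked points called *cusps*, and the others are *holes*. The cusps cut the crowns into $p$ *sides*. Put $\chi=2-2g-m$.

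We assume $p\ge3$ for a disc. We always assume $r\ge1$, since for $r=0$ exponential volumes reduce to Mirzakhani's volumes $V_{g,m}$ [Mi]. Call $S$ *small* if it is a disc or a disc with one hole. The mapping class group $\mathrm{Mod}(S)$ fixes crowns pointwise and treats holes as labelled punctures. It is torsion-free.

Consider hyperbolic structures with geodesic boundary and with an ideal vertex and a horocycle at each cusp. For a path $a$ between cusps, let $-\log K_a$ be its signed geodesic length between the horocycles. The moduli space $\mathcal M_S(K,L)$ is defined by fixing $K_s$ for each side $s$ and the lengths $L=(l_{r+1},\dots,l_m)$ of the holes.

An *arc system* $A$ is a set of disjoint, pairwise non-isotopic simple arcs between cusps, none contractible or isotopic to a side. Write $S_A$ for the cut surface. The stabiliser of $A$ is $\mathrm{Mod}(S_A)$. All volumes below are extended multiplicatively to disconnected surfaces.

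A maximal arc system $T$ has $d=6g-6+2m+r+p$ arcs. It cuts $S$ into triangles and *trouser legs* (monogons with one hole). The exponential volume form of [GS1] is $\mathbb E_S=e^{-W}\Omega$, which we normalise by $\Omega=\prod_{a\in T}d\log K_a$. The potential is
$$W=\sum_{\text{corners of triangles}}\sqrt{K_aK_{a'}/K_{a''}}\;+\sum_{\text{trouser legs}}\sqrt{K_a}\,(e^{l/2}+e^{-l/2}),$$
where $a''$ is opposite the corner. Neither $W$ nor $\Omega$ depends on $T$. Put $\mathrm{Vol}_S(K,L)=\int_{\mathcal M_S(K,L)}\mathbb E_S$.

Goncharov and Sun proved the following.

* **Finiteness** [GS1, Theorem 1.5]: $\mathrm{Vol}_S<\infty$.
* **Neck formula** [GS1, Theorem 1.7 and §3]. Put $l_i=\sum_{s\subset C_i}u_s$ for $i\le r$. If $\chi<0$, then for a constant $c_S>0$,
$$\mathrm{Vol}_S=c_S\int_{l_1,\dots,l_r>0}V_{g,m}(l_1,\dots,l_m)\;l_1\cdots l_r\prod_s e^{-2\sqrt{K_s}\cosh(u_s/2)}\,du_s.\tag{1}$$
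If $\chi=0$, one integrates the last product over the hyperplane $l_1=l_2$, with weight $1$ when $r=1$ and $\max(l_1,0)$ when $r=2$.
* **Unfolding** [GS1, Theorem 1.11]. A McShane identity gives a formula for $\int fW_o\,\mathbb E_S$, where $W_o$ is the part of $W$ at one cusp $o$. To remove the factor $W_o$, one deforms the potential and integrates over the deformation. The formula also cuts along closed geodesics, and pieces without cusps are passed to Mirzakhani's recursion.

The sequel [GS2] gives Barnes integrals and recursions for the Mellin transforms of these volumes, recovers Chekhov's volumes (computed in [HT]), and adds Schwarzian boundaries.

### 1.2. A closed unfolding formula

Call an arc *admissible* if it is non-separating or has a hole on each side. An *admissible system* is a nonempty arc system of admissible arcs. There are finitely many $\mathrm{Mod}(S)$-orbits $[A]$ of admissible systems.

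**Theorem 1.** *If $S$ is not small and $f$ is a bounded measurable function on $\mathcal M_S(K,L)$, then*
$$\int_{\mathcal M_S}f\,\mathbb E_S=\lim_{\varepsilon\to0}\sum_{[A]}(-1)^{|A|-1}\int_{K_a\ge\varepsilon}\ \prod_{a\in A}d\log K_a\int_{\mathcal M_{S_A}}f\,\mathbb E_{S_A}.$$

The formula is an alternating sum and involves a limit. In return it has no factor $W_o$, no kernel and no closed geodesics. For $f=1$ it is a closed recursion for the volumes themselves, which reduces every surface to triangles and trouser legs.

### 1.3. Quantum exponential volumes

A *chord* is a homotopy class of unoriented paths whose ends slide on sides or holes, and which is not homotopic into a side or a hole. A *loop* is a primitive free homotopy class of unoriented closed curves, not parallel to a hole. Neither needs to be simple.

A *multicurve* $c$ is a finite multiset of chords and loops. Let $i(c)$ be its minimal number of double points. It *fills* if it has positive intersection number with every simple closed curve that is neither contractible nor parallel to a hole.

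Put $(q)_k=\prod_{j=1}^k(1-q^j)$, with $1/(q)_k=0$ unless $k\in\mathbb Z_{\ge0}$. If the chord $\alpha$ has multiplicity $\nu_\alpha$ in $c$, set
$$w(c)=\frac{q^{i(c)}}{\prod_{\text{chords }\alpha}(q)_{\nu_\alpha}}.$$
The *quantum exponential volume* is
$$Z_S(n,b)=\sum_{[c]}w(c).$$
The sum runs over $\mathrm{Mod}(S)$-orbits of filling multicurves with $n_s$ ends on the side $s$ and $b_j$ ends on the hole $j$. It lies in $\mathbb Z_{\ge0}[[q]]$, because there are finitely many filling diagrams with a given number of crossings.

To state the result, put $x=z+z^{-1}$, write $\hat f(\ell)=[z^\ell]f(x)$ for a polynomial $f$, and set
$$h_n(x)=\sum_k\frac{z^{n-2k}}{(q)_k(q)_{n-k}},\qquad \Theta(z)=(q)_\infty\prod_{k\ge0}(1-q^kz^2)(1-q^kz^{-2}).$$
Let $N^q_{g,m}$ be Okuyama's quasi-polynomials, recalled in §2. The *classical limit* means
$$q=e^{-\hbar},\qquad \hbar\to0^+,\qquad q^{n_a}/\hbar^2\to K_a,\qquad \hbar b_j\to l_j .$$

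**Theorem 2.** *Let $S$ be a decorated surface.*

**(a) The measure.** *Let $T$ be a maximal arc system. Sum over all multicurves with prescribed numbers of ends and prescribed intersection numbers $n_a$, $a\in T$. Then*
$$\sum_c w(c)=\prod_{a\in T}(q)_{n_a}\Big/\prod_k(q)_k.\tag{2}$$
*Here $k$ runs over the numbers $(n_a+n_{a'}-n_{a''})/2$ at the corners of triangles and $(n_a\pm b)/2$ at the trouser legs. In the classical limit with all $k$ integral, $(q)_\infty^{2p-3\chi}$ times (2) tends to $e^{-W}$.*

**(b) Unfolding.** *If $S$ is not small, then coefficientwise in $q$, and also for each $0\le q<1$,*
$$Z_S=\lim_{\Lambda\to\infty}\sum_{[A]}(-1)^{|A|-1}\sum_{n_a\le\Lambda}\ \prod_{a\in A}(q)_{n_a}\;Z_{S_A},$$
*where both copies of $a$ carry $n_a$ ends.*

**(c) Finiteness and exact value.** *The series $Z_S$ converges for $|q|<1$. Put $f_i=\prod_{s\subset C_i}h_{n_s}$. If $\chi<0$, then $Z_S$ is the finite sum*
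$$Z_S(n,b)=(q)_\infty^{3\chi}\sum_{\ell_1,\dots,\ell_r\ge1}N^q_{g,m}(\ell_1,\dots,\ell_r,b)\prod_{i=1}^r\ell_i\hat f_i(\ell_i).\tag{3}$$
*For a disc, a disc with one hole, and an annulus with two crowns, $Z_S$ equals respectively*
$$\tfrac12[z^0](f_1\Theta),\qquad \hat f_1(b),\qquad \sum_{\ell\ge1}\ell\hat f_1(\ell)\hat f_2(\ell).$$

**(d) Classical limit.** *There is $\kappa_S>0$, depending only on the topology, such that in the classical limit with $\sum n_s+\sum b_j$ even,*
$$\hbar^{d}\,(q)_\infty^{2p-3\chi}\,Z_S(n,b)\longrightarrow\kappa_S\,\mathrm{Vol}_S(K,L).$$

Thus the finite volumes of [GS1] are the leading term at $q=1$ of the exact identity (3). At the other end, $q=0$, the same identity counts filling integral laminations.

**Example.** Take one crown with two sides, one end on each side, $b=0$ and $\chi<0$. A multicurve is then one chord together with any number of loops, and (3) gives
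$$\sum_{[c]\text{ filling}}q^{i(c)}=\frac{2\,(q)_\infty^{3\chi}}{1-q}\,N^q_{g,m}(2,0,\dots,0).$$
For $g=m=1$ this is
$$\frac1{(1-q)(q)_\infty^3}\sum_{k\ge1}\frac{q^k}{(1-q^k)^2}=q+7q^2+29q^3+\cdots.$$

**Credit.** The disc case of (c) is due to Ismail, Stanton and Viennot [ISV]. The matrix potential used in §6 was introduced in [JKMS] to reproduce that case, and [PM] relates planar maps to chord diagrams in the disc. The $N^q_{g,m}$ were defined from this matrix model [Ok], and their limit at $q=1$ was established in [GMM] and [DN]. Our proofs use the detection of crossings by common subwords [CL] and Hatcher's surgery of arcs [Ha]. To my knowledge Theorem 1, and Theorem 2 for general surfaces, are new.

## 2. Quoted results

**(Q1) $q$-Hermite polynomials** [ISV]. By Jacobi's triple product,
$$\Theta=2+\sum_{k\ge1}\theta_k(z^{2k}+z^{-2k}),\qquad\theta_k=(-1)^kq^{k(k-1)/2}(1+q^k).$$
The functional $\mu(f)=\frac12[z^0](f\Theta)$ satisfies
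$$\mu(h_nh_{n'})=\frac{\delta_{nn'}}{(q)_n},\qquad \mu(h_{n_1}h_{n_2}h_{n_3})=\frac1{(q)_{k_1}(q)_{k_2}(q)_{k_3}},$$
where $k_1=(n_2+n_3-n_1)/2$, and similarly for $k_2,k_3$.

**(Q2) Discrete volumes.** Let $\vartheta(z)=\vartheta(1/z)=\vartheta(-z)$ have double zeros at $\pm1$. Put $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $\chi<0$, topological recursion defines
$$\omega_{g,m}(z_1,J)=\sum_\pm\operatorname*{Res}_{z=\pm1}\frac{\frac12\int_{1/z}^z\omega_{0,2}(z_1,\cdot)}{\vartheta(z)\,dz/z}\Big(\omega_{g-1,m+1}(z,\tfrac1z,J)+\sum\omega_{g_1,|J_1|+1}(z,J_1)\,\omega_{g_2,|J_2|+1}(\tfrac1z,J_2)\Big).$$
The inner sum is over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, omitting terms with $\omega_{0,1}$. Expand at infinity:
$$\omega_{g,m}=\sum_{\ell_i\ge1}N^\vartheta_{g,m}(\ell)\prod_i\ell_iz_i^{-\ell_i-1}dz_i.$$
On each parity class, $N^\vartheta_{g,m}$ is a polynomial in the $\ell_i^2$ [NS]. This also defines it when some $\ell_i=0$. Multiplying $\vartheta$ by a constant $\kappa$ multiplies $N^\vartheta_{g,m}$ by $\kappa^\chi$.

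We write $N^q_{g,m}$ for the case
$$\vartheta=\frac{\Theta}{(q)_\infty^3}=-(z-z^{-1})^2\prod_{k\ge1}\Big(1-\frac{q^k(z-z^{-1})^2}{(1-q^k)^2}\Big).$$
Its coefficients are polynomials in the series $\sum_kq^{jk}/(1-q^k)^{2j}$, so they are holomorphic for $|q|<1$. By [GMM] and [DN], on the parity classes with $\sum\ell_i$ even we have, coefficientwise,
$$\hbar^{6g-6+2m}N^q_{g,m}(l/\hbar)\to2^{\chi+1}V_{g,m}(l).\tag{4}$$
To see the normalisation, put $z=\pm e^{\hbar y}$. Then $\hbar^{-2}\vartheta\to-\frac2\pi y\sin2\pi y$, which is twice the function for Mirzakhani's curve [EO]. The two branch points decouple, and each contributes $2^\chi V_{g,m}$.

**(Q3) Maps** ([Ey, Ch. 3], [BG], [BGM, §§2, 4]). Give an inner face of degree $e$ a formal weight $t_e$, with $t_e=0$ for odd $e$. Put $P(x)=x^2/2-\sum t_ex^e/e$.

For $j\ge1$, let $F_{g,k}(x^{e_1},\dots,x^{e_j})$ be the generating function of genus $g$ maps with $j$ rooted boundary faces of degrees $e_i$ and $k$ distinct labelled marked vertices. Degree $0$ occurs only for the map with no edges. Extend $F_{g,k}$ multilinearly.

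Suppose that $[z^{-1}]P'(z+z^{-1})=1$, which says that the series $R$ of [BGM] equals $1$. Let $Y(z)$ be the part of $P'(z+z^{-1})$ with negative powers of $z$. Then
$$\sum_{e\ge0}F_{0,0}(x^e)\,x^{-e-1}=Y(z),\qquad F_{0,1}(f)=\hat f(0),\qquad F_{0,0}(f_1,f_2)=\sum_{\ell\ge1}\ell\hat f_1(\ell)\hat f_2(\ell).$$
If $2g-2+j+k>0$, then with $\vartheta=(z-z^{-1})(Y(z)-Y(1/z))$,
$$F_{g,k}(f_1,\dots,f_j)=\sum_{\ell_i\ge1}N^\vartheta_{g,j+k}(\ell_1,\dots,\ell_j,0,\dots,0)\prod_i\ell_i\hat f_i(\ell_i).$$
Inner faces of degree 2 are excluded in [Ey], but they only rescale the weight of an edge.

## 3. Cutting multicurves

Fix an auxiliary hyperbolic structure in which the holes have positive length. The universal cover is a convex subset of the hyperbolic plane. Call its boundary lines *ports*; they are the lifts of the sides and holes.

A lift of a component of $c$ is determined by its two *ends*. These are two ports for a chord and two ideal points for a loop. Two lifts *cross* if their four ends are distinct and alternate around the circle. Since loops are primitive, $i(c)$ is the number of deck orbits of unordered crossing pairs, counted with multiplicity. For a path $a$ between cusps, $i(c,a)$ is the number of lifts separating the endpoints of a lift of $a$.

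An arc system $A$ cuts $c$ into a multicurve $c_A$ on $S_A$.

**Proposition 3.** *Let $c'$ be a multicurve on $S_A$ with $n_a$ ends on each of the two copies of every $a\in A$. Then the set of $c$ with $c_A=c'$ is finite, each such $c$ has $i(c)\ge i(c')$, and*
$$\sum_{c_A=c'}w(c)=w(c')\prod_{a\in A}(q)_{n_a}.$$

*Proof.* Let $(\alpha_\xi)$ and $(\beta_\eta)$ be families of non-negative integers with sum $n$, indexed by ordered sets. Then
$$(q)_n=\prod_\xi(q)_{\alpha_\xi}\prod_\eta(q)_{\beta_\eta}\sum_{\nu}\frac{q^{\operatorname{inv}\nu}}{\prod(q)_{\nu_{\xi\eta}}},\qquad \operatorname{inv}\nu=\sum_{\xi<\xi',\ \eta>\eta'}\nu_{\xi\eta}\nu_{\xi'\eta'}.\tag{5}$$
Here $\nu$ runs over non-negative integer matrices with row sums $\alpha_\xi$ and column sums $\beta_\eta$. This classical identity splits the inversion generating function of the symmetric group over the double cosets of two Young subgroups. We apply it repeatedly.

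*Words.* Call the lifts of arcs of $A$ *walls*. They cut the cover into chambers, which are arranged in a tree. A *word* of length $k$ is a sequence $u_1\cdots u_k$ of distinct walls or ports such that consecutive letters border a common chamber and $u_i$ separates $u_{i-1}$ from $u_{i+1}$. Only its first and last letters can be ports. It is *inner* if neither is a port, and *complete* if $k\ge2$ and both are.

Products over words are taken modulo deck transformations and reversal. Walls have trivial stabilisers and the deck group is torsion-free. So no nontrivial deck transformation fixes or reverses a word that contains a wall.

Each lift of a component of $c$ has an itinerary of ports and walls. Let $\nu_u$ be the number of lifts whose itinerary contains $u$. For a wall over $a$ this is $n_a$. For words of length 2, these numbers are the chord multiplicities of $c_A$. Put
$$\Phi_k=\frac{\prod_{u\text{ inner},\,|u|=k}(q)_{\nu_u}}{\prod_{|v|=k+1}(q)_{\nu_v}\ \prod_{v\text{ complete},\,|v|\le k}(q)_{\nu_v}}.$$
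The right side of the proposition is $q^{i(c')}\Phi_1$.

*One step.* Suppose that the $\nu_v$ are given for $|v|\le k+1$. For each inner $u$ of length $k$, fix a representative and a direction of travel. Order from left to right the letters $\xi$ that can precede $u$ and the letters $\eta$ that can follow it. Choose a matrix $(\nu_{\xi u\eta})$ with row sums $\nu_{\xi u}$ and column sums $\nu_{u\eta}$. These choices specify $\nu$ on all words of length $k+2$, and they make the margins consistent for the next step.

Apply (5) to each factor in the numerator of $\Phi_k$. A word of length $k+1$ occurs as a row or column twice if it is inner, once if it has one port, and never if it is complete. Hence
$$\Phi_k=\sum_{\text{choices}}q^{I_k}\,\Phi_{k+1},\qquad I_k=\sum_{u}\operatorname{inv}(\nu_{\xi u\eta}).\tag{6}$$

*Infinite sequences of choices correspond bijectively to the $c$ with $c_A=c'$.* Every such $c$ gives a sequence. Conversely, take a sequence. Extending a word $u$ repeatedly splits $\nu_u$ into positive integers, and this splitting must stabilise. So the numbers $\nu_u$ come from a unique deck-invariant multiset of maximal itineraries.

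A finite itinerary is a chord. Modulo the deck group there are at most $\sum n_a$ pairs consisting of an itinerary and a wall on it. So an infinite itinerary is periodic, and it is a loop. Adding the loops of $c'$ gives $c$.

There are finitely many such $c$, since each arises by matching the ends of $c'$ across $A$. Every finite sequence of choices extends to an infinite one. So for large $k$, the first $k$ choices already correspond bijectively to these $c$.

*The weights agree.* Two lifts with no common wall cross exactly when they contain crossing pieces of $c'$. Otherwise, for distinct lifts, the common walls form a finite inner word $u$. The lifts then cross exactly when they continue as $\xi u\eta$ and $\xi'u\eta'$ with $\xi<\xi'$ and $\eta>\eta'$, or vice versa. Therefore
$$i(c)=i(c')+\sum_kI_k.$$
Finally, let $k$ be large. A loop that meets $A$ in $t$ points contributes $t$ words of length $k$ and $t$ words of length $k+1$, all with the multiplicity of the loop. These cancel in $\Phi_k$, which leaves $\Phi_k=1/\prod_{\text{chords}}(q)_{\nu_\alpha}$. Iterating (6) proves the proposition. ∎

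### Proof of Theorem 2(a)

By Proposition 3, it suffices to prove (2) for a triangle and for a trouser leg.

A triangle has three chords, and no two of them cross. Their multiplicities are the three numbers $k$, which gives (2).

In a trouser leg there is one chord from the side to the hole, and it has multiplicity $b$. For each $j\ge1$ there is a chord $\alpha_j$ joining a lift of the side to its $j$-th translate. It crosses itself $j-1$ times and crosses the first chord $j-1$ times. It crosses $\alpha_{j'}$ exactly $2(j-1)$ times if $j'>j$.

Put $M_t=\sum_{j\ge t}\nu_{\alpha_j}$, so that $M_1=(n-b)/2$. Then
$$\sum_cw(c)=\sum_{M_1\ge M_2\ge\cdots}\frac{q^{\sum_{t\ge2}M_t(M_t+b)}}{(q)_b\prod_{t\ge1}(q)_{M_t-M_{t+1}}}=\frac1{(q)_{M_1}(q)_{M_1+b}}.$$
The last equality follows by iterating the Durfee rectangle identity
$$\frac1{(q)_M(q)_{M+b}}=\sum_{M'}\frac{q^{M'(M'+b)}}{(q)_{M-M'}(q)_{M'}(q)_{M'+b}}.$$
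This proves (2).

For the limit, put $E(k)=(q)_\infty/(q)_k$. For $k\ge0$ this is $\prod_{j>k}(1-q^j)$, so $E$ is non-decreasing on $\mathbb Z$. For $\hbar\le\log2$ we have
$$0\le E(k)\le e^{-q^k/(2\hbar)},\qquad\text{and}\qquad E(k)\to e^{-B}\ \text{ if } q^k/\hbar\to B.\tag{7}$$
The denominator of (2) has $d+2p-3\chi$ factors. So $(q)_\infty^{2p-3\chi}$ times (2) equals $\prod_kE(k)/\prod_aE(n_a)$. In the classical limit $E(n_a)\to1$, and the numbers $q^k/\hbar$ tend to the terms of $W$. ∎

## 4. The complex of short arcs is contractible

For §6 we need a slightly more general notion of admissibility. Let $C$ be a nonempty union of crowns and $D$ a set of other boundary circles. Put
$$H=H_1(S,C;\mathbb Z/2)\big/\langle\text{circles in }D\rangle .$$
A path between cusps on $C$ is *admissible* if its class in $H$ is nonzero. This condition is $\mathrm{Mod}(S)$-invariant.

The *standard* choice takes $C$ to be all the crowns and $D=\emptyset$. By Lefschetz duality it gives the admissible arcs of §1.2. For this choice, $H\ne0$ exactly when $S$ is not small.

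Assume $H\neq0$. A *length function* is a real function $\rho$ on nontrivial homotopy classes of unoriented paths between cusps, with two properties. It attains a minimum on the admissible paths. Also, for distinct lifted cusps $v_1,\dots,v_4$ in cyclic order,
$$\rho(v_1v_2)+\rho(v_3v_4)\le\rho(v_1v_3)+\rho(v_2v_4).\tag{8}$$
In other words, neither smoothing of a crossing increases the total length. We use two examples.

* For a hyperbolic structure, take $\rho(a)=-\log K_a$. Then (8) follows from the Ptolemy relation. Only finitely many paths lie below any bound.
* For a multicurve, take $\rho(a)=i(c,a)$. Then (8) holds for each lift of a component separately.

Let $X_\Lambda(\rho)$ be the simplicial complex whose simplices are the admissible systems with $\rho(a)\le\Lambda$ for all their arcs.

**Proposition 4.** *$X_\Lambda(\rho)$ is empty or contractible, and it is nonempty for large $\Lambda$.*

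*Proof.* We use geodesic representatives in the auxiliary metric.

*Step 1: some admissible path minimising $\rho$ is simple.* Among the minimisers, take one, $a$, of least auxiliary length. If it is not simple, write $a=\alpha\omega\beta$, where $\omega$ is the first loop to close up. The two smoothings at this crossing in the universal cover give the pairs
$$\{\alpha\beta,\ \alpha\omega^2\beta\}\qquad\text{and}\qquad\{\alpha\omega\alpha^{-1},\ \beta^{-1}\omega\beta\}.$$
By (8), each pair has total length at most $2\rho(a)$.

If $[\omega]=0$ in $H$, both paths in the first pair are admissible, so both are minimisers. But $\alpha\beta$ has smaller auxiliary length than $a$, a contradiction. Hence $[\omega]\ne0$, and both paths in the second pair are admissible minimisers. The lasso $\alpha\omega\alpha^{-1}$ is homotopic to a simple arc.

*Step 2: surgery.* Let $a_0$ be a simple minimiser. The complex is nonempty exactly when $\rho(a_0)\le\Lambda$, and we assume this.

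Let $Q$ be a finite set of vertices, some of which cross $a_0$. Let $e\in Q$ pass through the first crossing point along $a_0$. Split the two arcs there as $a_0=\alpha_1\alpha_2$ and $e=\beta_1\beta_2$.

Choose a linear map $\phi:H\to\mathbb Z/2$ with $\phi(a_0)=\phi(e)=1$. Since $\phi(\alpha_1\beta_2)+\phi(\alpha_1\beta_1^{-1})=1$, we may orient $e$ so that $e'=\alpha_1\beta_2$ has $\phi(e')=1$. Then $\phi(\beta_1\alpha_2)=1$ too, so $\rho(\beta_1\alpha_2)\ge\rho(a_0)$. Now (8) gives $\rho(e')\le\rho(e)\le\Lambda$.

The arc $e'$ is simple and crosses $a_0$ fewer times than $e$ does. Up to isotopy, it is disjoint from $e$ and from every arc of $Q$ that is disjoint from $e$. So replacing $e$ by $e'$ defines a simplicial map from the span of $Q$ to $X_\Lambda(\rho)$, and this map is contiguous to the inclusion.

Repeating this moves the span of $Q$ into the star of $a_0$. Thus every finite subcomplex is null-homotopic in $X_\Lambda(\rho)$, which is therefore contractible. ∎

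## 5. Unfolding

### Proof of Theorem 1

For each hyperbolic structure, the complex $X_{-\log\varepsilon}(-\log K)$ is finite. Taking its Euler characteristic gives
$$\sum_A(-1)^{|A|-1}\prod_{a\in A}\mathbf 1[K_a\ge\varepsilon]=\mathbf 1[\text{some admissible arc has }K_a\ge\varepsilon].\tag{9}$$
Multiply by $f\,\mathbb E_S$ and integrate over $\mathcal M_S$. As $\varepsilon\to0$, the right side tends to $\int f\,\mathbb E_S$ by dominated convergence.

On the left, the sum over the orbit of $A$ unfolds to an integral over Teichmüller space modulo $\mathrm{Mod}(S_A)$. Extending $A$ to a maximal system shows that $\mathbb E_S=\mathbb E_{S_A}\prod_{a\in A}d\log K_a$. This gives the stated terms, provided that each converges absolutely.

For this it suffices to prove the following bound for every decorated surface, with $L$ and $\varepsilon$ fixed:
$$\mathrm{Vol}(K,L)=O\big(e^{-\max_s\sqrt{K_s}}\big)\qquad\text{when all }K_s\ge\varepsilon .$$
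Each side $s$ gives two terms of $W$ with product $K_s$, so $W\ge2\sqrt{K_s}$. Rescaling the horocycles gives $\int e^{-W/2}\Omega=\mathrm{Vol}(K/4,L)$. Therefore
$$\mathrm{Vol}(K,L)\le e^{-\max\sqrt{K_s}}\,\mathrm{Vol}(K/4,L).$$
If the surface is not a disc, (1) shows that the last volume is decreasing in each $K_s$, so it is bounded.

For a disc, use the fan triangulation at a cusp $o$. Let $e_0,\dots,e_{p-2}$ be the edges at $o$, let $s_j$ be the side opposite $o$ in the $j$-th triangle, and put $u_j=\log(K_{e_j}/K_{e_{j-1}})$. Then $\Omega=du_1\cdots du_{p-3}$. The corners away from $o$ give $W\ge\sum_j2\sqrt{K_{s_j}}\cosh(u_j/2)$, so the volume is again bounded. ∎

### The quantum case

A non-filling multicurve can become filling after it is cut. To show that such terms cancel, we use the rational Euler characteristic $\mathrm e(G)$ of a group [Br, IX.7].

**Lemma 5.** *The stabiliser $G_c\subset\mathrm{Mod}(S)$ of a multicurve has a finite-index subgroup with a finite classifying space. It is trivial if $c$ fills, and $\mathrm e(G_c)=0$ otherwise.*

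*Proof.* Consider the subsurface filled by $c\cup\partial S$. Let $\Delta$ be the set of isotopy classes of its frontier curves that are neither contractible nor parallel to a hole. This set is canonical, and it is empty exactly when $c$ fills.

Apart from loops that belong to $\Delta$, each component of $S\setminus\Delta$ is either filled by $c$ or disjoint from it. A filling system has a finite stabiliser. So, up to finite index, $G_c$ is an extension of the product of the mapping class groups of the disjoint components by the twist group $\mathbb Z^\Delta$.

This gives the finiteness property. It also gives $\mathrm e(G_c)=0$ when $\Delta\ne\emptyset$, because $\mathrm e$ is multiplicative and $\mathrm e(\mathbb Z)=0$. If $\Delta=\emptyset$, then $G_c$ is finite, hence trivial. ∎

**Proposition 6.** *For any $(C,D)$ with $H\neq0$, the following holds in $\mathbb Z[[q]]$:*
$$\sum_{[A]}(-1)^{|A|-1}\sum_{n_a\le\Lambda}\prod_{a\in A}(q)_{n_a}\,Z_{S_A}=\sum_{\substack{[c]\text{ filling}\\ X_\Lambda(i(c,\cdot))\ne\emptyset}}w(c).\tag{10}$$

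*Proof.* Fix $c$ such that $X=X_\Lambda(i(c,\cdot))$ is nonempty. The group $G_c$ has finitely many orbits of simplices in $X$. Indeed, the graphs $c\cup A$ have bounded size, so they fall into finitely many topological types.

The stabiliser $G_{c,A}$ of a simplex has finite index in $G_{c_A}\subset\mathrm{Mod}(S_A)$, because cutting is finite-to-one. By Lemma 5, $\mathrm e(G_{c,A})$ is $1$ if $c_A$ fills and $0$ otherwise.

Since $X$ is contractible, the formula of [Br, IX.7.3] for a cocompact action gives
$$\mathbf 1[c\text{ fills}]=\mathrm e(G_c)=\sum_{A\in X/G_c}(-1)^{|A|-1}\mathrm e(G_{c,A})=\sum_{A\in X/G_c}(-1)^{|A|-1}\mathbf 1[c_A\text{ fills}].$$
Multiply by $w(c)$ and sum over orbits $[c]$. The last expression becomes a sum over orbits of pairs $(c,A)$ with $c_A$ filling. It has finitely many terms in each degree, since $i(c_A)\le i(c)$.

Group these terms by $[A]$ and then by the orbit of $c_A$, whose stabiliser is trivial. Proposition 3 turns the sum into the left side of (10). ∎

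The right side of (10) increases coefficientwise to $Z_S$. This proves Theorem 2(b) for formal series. Once (c) is proved, the version for $0\le q<1$ follows by monotone convergence.

## 6. The exact value: proof of Theorem 2(c)

We show that a model of maps satisfies the same recursion as $Z$, with the same initial values.

### Step 1: polynomial insertions

The $h_n$ form a basis of $\mathbb Q[[q]][x]$. So we may regard $Z_S$ as a multilinear function of one polynomial for each side, with $h_n$ standing for $n$ ends.

*This function depends only on the product of the polynomials along each crown, and not on the number of sides. For a disc, it is $\mu$ of that product.*

For a triangle this follows from (2) and (Q1). In general, take an arc that cuts off two adjacent sides. It is fixed by $\mathrm{Mod}(S)$, and cutting along it does not affect filling. By Proposition 3, removing this triangle replaces the insertions $f,f'$ by
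$$\sum_n(q)_n\,\mu(ff'h_n)\,h_n=ff'.$$
The claim follows by induction on the number of sides.

In this language, the recursion (b) inserts the tensor
$$\Pi_\Lambda=\sum_{n\le\Lambda}(q)_n\,h_n\otimes h_n$$
on the two copies of each arc. This is the inverse of the bilinear form $\mu(ff')$ on polynomials of degree at most $\Lambda$.

### Step 2: the map model

A superscript $0$ denotes the specialisation $q=0$. Define
$$P(x)=-\sum_{k\ge1}\theta_k\frac{z^{2k}+z^{-2k}}{2k},\qquad v=P^0-P.$$
Then $P^0=x^2/2-1$. The series $v$ is divisible by $q$, and it is a polynomial in $x$ modulo each power of $q$.

Construct a surface $S^{(k)}$ from $S$ in two steps.

1. Turn each hole with $b_j\ge1$ into a crown, with the insertion $(z^{b_j}+z^{-b_j})/b_j$.
2. Remove $k$ labelled discs and make their boundaries crowns, each with the insertion $v$.

Holes with $b_j=0$ remain holes. Set
$$M_S=\sum_{k\ge0}\frac1{k!}Z^0_{S^{(k)}}.$$

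At $q=0$, the insertion $x^e$ is a crown with $e$ sides and one end on each, and only multicurves without crossings count. A filling multicurve of this kind has no loops. Its complementary regions are discs with at most one hole each.

Collapse the crowns to vertices and take the dual graph. The result is a map with a rooted face for each crown and a marked vertex for each hole, and this correspondence is a bijection on orbits. So $M_S$ is a generating function from (Q3), for the potential $P$. The constant term of $v$ contributes nothing, since a multicurve with no ends on a new crown does not fill.

Since $\Theta(1)=0$, we have $\sum_{k\ge1}\theta_k=-1$. Also
$$P'=-\sum_{k\ge1}\theta_k\,(z^{2k-1}+z^{2k-3}+\dots+z^{1-2k}).$$
It follows that $[z^{-1}]P'=1$ and
$$Y(z)=\frac{1+\sum_{k\ge1}\theta_kz^{-2k}}{z-z^{-1}},\qquad (z-z^{-1})(Y(z)-Y(1/z))=\Theta(z).$$
Apply $\mu$, in the variable $\zeta$, to the expansion
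$$\frac1{x-\zeta-\zeta^{-1}}=\frac{1+\sum_{\ell\ge1}(\zeta^\ell+\zeta^{-\ell})z^{-\ell}}{z-z^{-1}}.$$
This gives $\sum_e\mu(x^e)x^{-e-1}=Y(z)$. So on discs, $M$ is the functional $\mu$.

By (Q3) and the identity $N^\Theta_{g,m}=(q)_\infty^{3\chi}N^q_{g,m}$, **the series $M_S$ is given by the formulas of Theorem 2(c).** It remains to prove that $Z_S=M_S$. For small surfaces this follows from Step 1 and (2), since the value of (2) for a trouser leg is $\hat h_n(b)$.

### Step 3: the map model satisfies the recursion

Suppose $S$ is not small. Apply Proposition 6 at $q=0$ to $S^{(k)}$. Take $C$ to be the original crowns and $D$ the boundaries of the $k$ removed discs. Then an arc is admissible in $S^{(k)}$ exactly when it is admissible in $S$.

Fill the $k$ discs back in. An admissible system in $S^{(k)}$ becomes an admissible system $A$ in $S$, with each arc $a$ repeated some number $j_a\ge1$ of times. Consecutive copies bound a bigon, and each such bigon contains at least one of the discs. By the change of coordinates principle, orbits of systems in $S^{(k)}$ correspond bijectively to the following data:

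* an orbit $[A]$;
* the numbers $j_a\ge1$;
* a distribution of the $k$ labels among the components of $S_A$ and the bigons, with no bigon empty.

There are no symmetry factors, because the crowns are fixed pointwise.

Sum over $k$ and over distributions, with the weight $1/k!$. The sum factorises over the regions. The components of $S_A$ contribute $M_{S_A}$. A bigon with insertions $h^0_i,h^0_j$ contributes the disc value of $M$ without its $k=0$ term. This is $(\Gamma-I)_{ij}$, where
$$\Gamma=\big(\mu(h_i^0h_j^0)\big)_{0\le i,j\le\Lambda}\equiv I\pmod q .$$
The sign of the system is $(-1)^{|A|-1}\prod_a(-1)^{j_a-1}$. So the sum over $j_a$ produces the matrix
$$\sum_{j\ge1}(-1)^{j-1}(\Gamma-I)^{j-1}=\Gamma^{-1}.$$
The two copies of $a$ therefore receive the tensor $\sum(\Gamma^{-1})_{ij}\,h^0_i\otimes h^0_j$. This is the inverse of the form $\mu(ff')$, written in another basis, so it equals $\Pi_\Lambda$.

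Modulo any fixed power of $q$, only finitely many $k$ and finitely many terms of $v$ occur. We may thus let $\Lambda\to\infty$ coefficientwise. Hence $M$ satisfies the recursion (b).

### Step 4: induction

Cutting along a non-separating arc raises $\chi$ by one. Cutting along a separating admissible arc gives two surfaces with $\chi_1+\chi_2=\chi+1$. Each contains a hole, so $\chi_1,\chi_2\le0$, and hence $\chi_1,\chi_2>\chi$. Further cuts never lower the Euler characteristic of a component.

So every component of $S_A$ has larger Euler characteristic than $S$. The recursion (b) therefore determines a solution from its values on small surfaces, and $Z_S=M_S$.

The formulas in (c) are holomorphic for $|q|<1$. So the power series $Z_S$ converges there. Its coefficients are non-negative, so the defining sum over multicurves converges to the same value for $0\le q<1$. ∎

## 7. The classical limit: proof of Theorem 2(d)

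Suppose first that $\chi<0$. Expanding each $h_{n_s}$ in (3) gives
$$(q)_\infty^{2p-3\chi}Z_S=\sum_{(j_s)}N^q_{g,m}(\ell,b)\,\ell_1\cdots\ell_r\prod_sE\Big(\frac{n_s-j_s}2\Big)E\Big(\frac{n_s+j_s}2\Big).$$
Here $j_s\equiv n_s \pmod 2$ and $\ell_i=\sum_{s\subset C_i}j_s\ge1$. The parity assumption makes $\sum\ell_i+\sum b_j$ even.

Put $u_s=\hbar j_s$. These variables range over a lattice of mesh $2\hbar$. By (7), the factor for the side $s$ tends locally uniformly to $e^{-2\sqrt{K_s}\cosh(u_s/2)}$. For small $\hbar$ it is at most $e^{-\delta\cosh(u_s/2)}$, with a fixed $\delta>0$.

By (4),
$$\hbar^{d-p}\,N^q_{g,m}(\ell,b)\,\ell_1\cdots\ell_r\to2^{\chi+1}\,V_{g,m}(l)\,l_1\cdots l_r ,$$
and the left side is bounded by a fixed polynomial in the $|u_s|$. By dominated convergence, $\hbar^d(q)_\infty^{2p-3\chi}Z_S$ tends to $2^{\chi+1-p}$ times the integral in (1).

If $\chi=0$, the same argument applies to the two annulus formulas in (c). The Riemann sums now run over the hyperplane $l_1=l_2$.

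If $S$ is a disc, sum (2) over the internal edges of the fan triangulation from §5. The normalised summand is $\prod_kE(k)/\prod_jE(n_{e_j})$. On a lattice of mesh $2\hbar$ it tends to $e^{-W}$, by part (a), and it vanishes off that lattice.

In a nonzero term, the corner at $o$ of the $j$-th triangle has $k\le n_{e_j}$, so $E(k)/E(n_{e_j})\le1$. The summand is therefore at most the product of the $E(k)$ over the corners away from $o$. By (7), this is at most $\prod_je^{-\delta\cosh(u_j/2)}$. Dominated convergence gives the limit $2^{3-p}\,\mathrm{Vol}_S$. ∎
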